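\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\lc}{_{\mathrm{c}}}
\newcommand{\ld}{_{\mathrm{d}}}

\begin{document}

\title{A short proof of Kato's inequality for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brezis and Ponce on the diffuse and
concentrated parts of $\Delta u^+$ when $\Delta u$ is a Radon measure. Both
parts come from one inequality for $e^{-tw}$, where $w = u^\pm$: the first by
letting $t \to \infty$, the second by letting $t \to 0$. No structure theorem
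for diffuse measures is needed, and the inverse maximum principle is obtained
along the way.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega$ be an open subset of $\RR^N$, $N \geq 1$. When $u$ and $\Delta u$
are both locally integrable, Kato's inequality~\cite{Kato} reads
\[
\Delta u^+ \geq \chi_{[u \geq 0]} \Delta u \quad \text{in $\cD'(\Omega)$.}
\]
Brezis and Ponce~\cite{BP} found its counterpart for $\Delta u$ in
$\cM(\Omega)$, the space of locally finite signed Radon measures. The purpose
of this note is to simplify the proof of their result.

Capacity will always mean $H^1$-capacity, and q.e.\ will mean outside a set of
zero capacity. Each $\mu \in \cM(\Omega)$ splits in exactly one way as
$\mu = \mu\ld + \mu\lc$, where the \emph{diffuse} part $\mu\ld$ vanishes on all
Borel sets of zero capacity and the \emph{concentrated} part $\mu\lc$ is the
restriction of $\mu$ to one such set (see \cite{FST}). The maps
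$\mu \mapsto \mu\ld$ and $\mu \mapsto \mu\lc$ are linear, preserve order, and
commute with $\mu \mapsto \mu^\pm$.

\begin{theorem}[Brezis--Ponce \cite{BP}]\label{main}
If $u \in L^1\loc(\Omega)$ and $\Delta u \in \cM(\Omega)$, then
$\Delta u^+ \in \cM(\Omega)$ and, as measures on $\Omega$,
\begin{align}
(\Delta u^+)\ld & \geq \chi_{[u \geq 0]} (\Delta u)\ld, \label{diffuse}\\
(-\Delta u^+)\lc & = (-\Delta u)\lc^+. \label{conc}
\end{align}
\end{theorem}

As in \cite{BP}, the set $[u \geq 0]$ refers to a quasicontinuous Borel
representative $u : \Omega \to \RR$. The existence of this representative is
well known; it also follows from our computation (Remark~\ref{rem-qc}).

The proof in \cite{BP} draws on three earlier results: the decomposition of
diffuse measures in $L^1 + H^{-1}$ due to Boccardo, Gallou\"et, and
Orsina~\cite{BGO}, an energy estimate for the truncations of $u$, and the
inverse maximum principle of Dupaigne and Ponce~\cite{DP}; see also the account
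in \cite{Ponce}. Klimsiak~\cite[Section~6]{Klimsiak} treats Dirichlet operators
by means of the It\^o--Meyer formula. Closely related results were obtained
through fine potential theory by Fuglede~\cite{Fuglede} and
Ancona~\cite{Ancona}, and through circular means by Sodin~\cite{Sodin}.

We use none of these tools. We prove directly that, if $w \geq 0$ and
$\Delta w \in \cM(\Omega)$, then
\begin{equation}\label{key}
\Delta \Big( \frac{1 - e^{-tw}}{t} \Big) \leq e^{-tw} (\Delta w)\ld
\quad \text{in $\cD'(\Omega)$, for every $t > 0$.}
\end{equation}
For $w = u^\pm$, the limit $t \to \infty$ leads to \eqref{diffuse} and the limit
$t \to 0$ leads to \eqref{conc}. Apart from Mazur's lemma, the proof needs only
two textbook facts (see e.g.\ \cite[Chapter~2]{FOT} or
\cite[Chapters~2 and~4]{HKM}), the first of which is essentially the definition
of zero capacity:
\begin{itemize}
\item[(A)] If $K$ is a compact set of zero capacity, there are functions
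$\zeta \in C_c^\infty(\RR^N)$ of arbitrarily small $H^1$ norm with
$0 \leq \zeta \leq 1$ and $\zeta = 1$ near $K$.
\item[(B)] Every element of $H^1\loc(\Omega)$ has a quasicontinuous
representative, which is unique q.e. For these representatives, convergence in
$H^1\loc(\Omega)$ implies convergence q.e.\ along a subsequence.
\end{itemize}

Several steps are borrowed. From \cite{BP} we take the idea of moving the
mollifier onto the test function and passing to a weak limit in $H^1$, as well
as the deduction of \eqref{conc} from the inverse maximum principle. The
function $(1 - e^{-tw})/t$, a Hopf--Cole transform of $w$, is a smooth
substitute for the truncation $\min\{w, 1/t\}$ used in \cite{DP, Ponce}. Cutting
off a set of zero capacity by (A), and combining Mazur's lemma with (B), are
standard devices. Inequality \eqref{key} itself could be recovered from
\cite[Proposition~2.1]{BP} together with the inverse maximum principle. Our
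contribution is to put it first: the exponential supplies its own $H^1$ bound,
and a single approximation argument then serves for both halves of the theorem.

\section{Proof of (\ref{diffuse}) in Theorem~\ref{main}}

Below, $\rho_n \geq 0$ denotes an even mollifier supported in
$\overline B_{r_n}$, with $r_n \to 0$. Convolutions with $\rho_n$ are considered
on a fixed compact subset of $\Omega$, for $n$ large. We begin with a familiar
rough form of Kato's inequality (cf.\ \cite{Ponce}).

\begin{lemma}\label{rough}
If $u \in L^1\loc(\Omega)$ and $\Delta u \in \cM(\Omega)$, then
$\Delta u^\pm \in \cM(\Omega)$ and $\Delta u^+ \geq -(\Delta u)^-$.
\end{lemma}

\begin{proof}
The functions $\Phi_n(s) = \frac12 \big( s + \sqrt{s^2 + 1/n} \big)$ are convex,
satisfy $0 \leq \Phi_n' \leq 1$, and tend uniformly to $s^+$. Hence
$\Phi_n(\rho_n * u) \to u^+$ in $L^1\loc(\Omega)$, and
\[
\Delta \Phi_n(\rho_n * u) \geq \Phi_n'(\rho_n * u) \, (\rho_n * \Delta u)
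\geq - \rho_n * (\Delta u)^-.
\]
In the limit, $\Delta u^+ + (\Delta u)^-$ is a nonnegative distribution, and
therefore a measure. Finally, $\Delta u^- = \Delta u^+ - \Delta u$.
\end{proof}

The main step is the following.

\begin{proposition}\label{prop}
Let $w : \Omega \to [0, \infty)$ be a quasicontinuous Borel function such that
$w \in L^1\loc(\Omega)$ and $\Delta w \in \cM(\Omega)$. Then \eqref{key} holds.
\end{proposition}

\begin{proof}
Replacing $w$ by $tw$, we may take $t = 1$. Write $\lambda = \Delta w$ and
$v = e^{-w}$. Fix $0 \leq \varphi \in C_c^\infty(\Omega)$ and an open set
$\omega$ with $\supp \varphi \subset \omega \subset\subset \Omega$. It suffices
to show that $v \in H^1(\omega)$ and
\begin{equation}\label{goal}
\int \nabla v \cdot \nabla \varphi \leq \int \varphi v \, d\lambda\ld.
\end{equation}

By inner regularity, there are compact sets $K_n \subset \omega$ of zero
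capacity such that $|\lambda\lc|(\omega \setminus K_n) \to 0$. Fact (A) provides
smooth functions $\varphi_n = (1 - \zeta_n)\varphi$ vanishing near $K_n$, with
$0 \leq \varphi_n \leq \varphi$ and $\varphi_n \to \varphi$ in $H^1$. Choose
$r_n \to 0$ so that
$\supp \varphi_n + \overline B_{r_n} \subset \omega \setminus K_n$, and set
\[
w_n = \rho_n * w, \qquad v_n = e^{-w_n}, \qquad f_n = \rho_n * (\varphi_n v_n).
\]
Then $0 < v_n \leq 1$, $f_n \in C_c^\infty(\omega \setminus K_n)$, and
$0 \leq f_n \leq \|\varphi\|_\infty$. Since $v_n^2 \leq v_n$, the chain rule
gives
\begin{equation}\label{chain}
|\nabla v_n|^2 \leq v_n |\nabla w_n|^2 = \Delta v_n + v_n \, (\rho_n * \lambda).
\end{equation}
We test this inequality twice.

First, test it with a fixed $\eta \in C_c^\infty(\Omega)$ such that
$\eta \geq \chi_\omega$:
\begin{equation}\label{energy}
\int_\omega |\nabla v_n|^2
\leq \int v_n \Delta \eta + \int (\rho_n * \eta) \, d|\lambda| \leq C.
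\end{equation}
As $|v_n - v| \leq |w_n - w| \to 0$ in $L^1(\omega)$, it follows that
$v_n \rightharpoonup v$ in $H^1(\omega)$. The products $\varphi_n v_n$ are thus
bounded in $H^1(\RR^N)$ and tend to $\varphi v$ in $L^1$. Their mollifications
$f_n$ inherit both properties, so $f_n \rightharpoonup \varphi v$ in $H^1$.

Next, test \eqref{chain} with $\varphi_n$ and discard the left-hand side:
\[
\int \nabla v_n \cdot \nabla \varphi_n
\leq \int \varphi_n v_n \, (\rho_n * \lambda)
= \int f_n \, d\lambda
\leq \int f_n \, d\lambda\ld
+ \|\varphi\|_\infty \, |\lambda\lc|(\omega \setminus K_n).
\]
In $L^2(\omega)$, $\nabla v_n$ converges weakly and $\nabla \varphi_n$ converges
strongly. Therefore
\begin{equation}\label{liminf}
\int \nabla v \cdot \nabla \varphi
\leq \liminf_{n \to \infty} \int f_n \, d\lambda\ld.
\end{equation}
By Mazur's lemma, there are convex combinations $g_n$ of $\{f_m : m \geq n\}$
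which converge strongly in $H^1$ to $\varphi v$. By linearity, \eqref{liminf}
remains true with $g_n$ in place of $f_n$. Since $\varphi v$ is quasicontinuous,
(B) shows that a subsequence of $(g_n)$ tends to $\varphi v$ q.e., hence
$|\lambda\ld|$-a.e. As $0 \leq g_n \leq \|\varphi\|_\infty \chi_\omega$,
dominated convergence yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of \eqref{diffuse}]
For $w$ as in Proposition~\ref{prop}, let $t \to \infty$ in \eqref{key}. We have
$0 \leq (1 - e^{-tw})/t \leq 1/t$, while $e^{-tw} \to \chi_{[w = 0]}$ boundedly
at every point. Thus
\begin{equation}\label{zero}
(\Delta w)\ld \geq 0 \quad \text{on $[w = 0]$.}
\end{equation}
By Lemma~\ref{rough}, we may take $w = u^+$ and $w = u^- = u^+ - u$. This gives
\begin{equation}\label{two}
(\Delta u^+)\ld \geq 0 \ \text{ on $[u \leq 0]$,} \qquad
(\Delta u^+)\ld \geq (\Delta u)\ld \ \text{ on $[u \geq 0]$,}
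\end{equation}
and \eqref{diffuse} follows.
\end{proof}

\begin{remark}
The inequalities \eqref{two} also contain the variant of \eqref{diffuse} with
$\chi_{[u > 0]}$, noted in \cite{BP}. In that paper \eqref{zero} is a corollary
of the variant. In potential theory, statements of the type \eqref{zero} are
associated with de la Vall\'ee Poussin and Grishin; see \cite{Fuglede, Sodin}.
\end{remark}

\section{Proof of (\ref{conc}) in Theorem~\ref{main}}

The other endpoint of \eqref{key} is the inverse maximum principle.

\begin{theorem}[Dupaigne--Ponce \cite{DP}]\label{inverse}
If $w$ is as in Proposition~\ref{prop}, then $(\Delta w)\lc \leq 0$.
\end{theorem}

\begin{proof}
Let $t \to 0$ in \eqref{key}. The functions $(1 - e^{-tw})/t$ lie between $0$
and $w$ and tend to $w$, while $e^{-tw} \to 1$ boundedly at every point. By
dominated convergence, $\Delta w \leq (\Delta w)\ld$.
\end{proof}

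\begin{proof}[Proof of \eqref{conc}]
Theorem~\ref{inverse}, for $w = u^+$ and $w = u^+ - u$, shows that
$(-\Delta u^+)\lc$ dominates both $0$ and $(-\Delta u)\lc$, and hence dominates
$(-\Delta u)\lc^+$. Conversely, $-\Delta u^+ \leq (-\Delta u)^+$ by
Lemma~\ref{rough}, and this inequality passes to the concentrated parts.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{remark}\label{rem-qc}
Let us check that the representative appearing in Theorem~\ref{main} exists.
Neither Lemma~\ref{rough} nor \eqref{energy} involves quasicontinuity. By the
lemma, it is enough to consider $w \in L^1\loc(\Omega)$ with $w \geq 0$ a.e.\
and $\Delta w \in \cM(\Omega)$. Apply \eqref{energy} to $tw$ and let
$n \to \infty$. Since $\int \Delta \eta = 0$ and $0 \leq 1 - e^{-tw} \leq tw$,
we find that $e^{-tw} \in H^1(\omega)$ and
\[
\int_\omega |\nabla e^{-tw}|^2
\leq t \Big( \int w \, |\Delta \eta| + \int \eta \, d|\Delta w| \Big).
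\]
Let $v : \Omega \to [0,1]$ be a quasicontinuous Borel representative of
$e^{-w}$, given by (B). The quasicontinuous functions $v^t$ tend to $1$ in
$H^1\loc(\Omega)$ as $t \to 0$, hence q.e.\ along a sequence. So $v > 0$ q.e.,
and $-\log v$, redefined as $0$ on $[v = 0]$, is a finite quasicontinuous
representative of $w$.
\end{remark}

\end{document}
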